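\documentclass[aps,pra,twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\CAN}{CAN}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Sharp bounds on measurement settings and switching cost in qudit overlapping tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Overlapping tomography recovers all $k$-body marginals of an $n$-qudit state from one list of local measurement settings. Ma, Wang, Li and Shi showed that $8+56\lceil\log_8 n\rceil\approx18.7\log_2 n$ Gell-Mann settings suffice for all pairs of $n$ qutrits. We prove that the minimum is $3\log_2 n+O(\sqrt{\log n}\,\log\log n)$. The proof has two parts. First, for every $d\ge3$ and every $k$, the minimum number of Gell-Mann settings is exactly a covering array number on $d(d-1)$ symbols, rather than $d^2-1$. Second, for every fixed $v$ we construct, in almost linear expected time, strength-two covering arrays on $v$ symbols with $\frac v2\log_2 n+O(\sqrt{\log n}\,\log\log n)$ rows. This sharpens the $o(\log n)$ error term of the Gargano--K\"orner--Vaccaro theorem, and also applies to Pauli and mutually unbiased measurements. If arbitrary local bases are allowed, the minimum is $(d+1)^k$ for all $n$. Finally, we find the exact minimum switching cost of pairwise Gell-Mann tomography over all schemes and all orders. For qutrits it is $18n-1$.
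\end{abstract}

\maketitle

\section{Introduction}

A full description of an $n$-particle state has exponentially many parameters, but energies and correlation functions usually depend only on few-body marginals. Overlapping tomography obtains all of these marginals together, by using each global setting for many subsystems \cite{CW,GP}. For Pauli measurements on qubits, the smallest schemes are the smallest covering arrays on three symbols \cite{Han}.

Three kinds of local measurement have been studied for qudits. Ma, Wang, Li and Shi \cite{Ma} use generalized Gell-Mann (GGM) matrices and covering arrays on $d^2-1$ symbols. Their main bound is $8+56\lceil\log_8n\rceil$ settings for pairwise qutrit tomography. Wang \emph{et al.} \cite{Wang} use mutually unbiased bases (MUBs) and arrays on $d+1$ symbols. Hansenne \emph{et al.} \cite{Han} allow arbitrary local observables and obtain $(d^2-1)^k$ settings for any $n$.

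For a fixed set of $v$ local measurements, the strongest asymptotic result comes from combinatorics. Gargano, K\"orner and Vaccaro (GKV) \cite{GKV1,GKV2} proved that the smallest strength-two covering array has $(\frac v2+o(1))\log n$ rows. Throughout, $\log$ means $\log_2$. Combined with Ref.~\cite{Ma}, this gives $(4+o(1))\log n$ GGM settings for qutrits. The GKV theorem leaves the $o(1)$ term unspecified, and we know of no published upper estimate of it for $v\ge3$.

Changing a local measurement also takes time. Ma \emph{et al.} count these changes and reduce them by reordering a given list of settings, using heuristic search when the list is large. Similar heuristics are used in software testing \cite{KTK}. This leaves open how small the cost can be if the list may be chosen as well.

In this work we improve these results as summarized in Table~\ref{tab}. For qutrit GGM settings we lower the leading coefficient to $3$, which is optimal. For every alphabet we bound the error in the GKV theorem by $O(E_n)$, where
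\begin{equation}
E_n=\sqrt{\log n}\,\log\log n .
\end{equation}
We also determine exactly the number of settings for arbitrary local bases, and the minimum pairwise switching cost.

\begin{table}[b]
\caption{Pairwise tomography of $n$ qutrits. All entries but the last count settings. ``All products'' means that each product of two GGM matrices must itself be measured.}
\label{tab}
\footnotesize
\begin{tabular}{lll}
\toprule
 & Earlier & This work\\
\midrule
GGM & $8+56\lceil\log_8n\rceil$ \cite{Ma} & $3\log n+O(E_n)$\\
 & $(4+o(1))\log n$ \cite{Ma,GKV1} & \\
All products & $(4+o(1))\log n$ \cite{Ma,GKV1} & $4\log n+O(E_n)$\\
MUBs & $(2+o(1))\log n$ \cite{Wang,GKV1} & $2\log n+O(E_n)$\\
Any bases & at most $64$ \cite{Han} & exactly $16$\\
GGM switches & heuristic \cite{Ma} & exactly $18n-1$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:pre} gives the exact relation between GGM tomography and covering arrays. Section~\ref{sec:con} contains two constructions valid for all $n$. Section~\ref{sec:up} proves the main bound, Sec.~\ref{sec:ord} treats the measurement order, and Sec.~\ref{sec:end} concludes.

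\section{Gell-Mann overlapping tomography and covering arrays}\label{sec:pre}

The GGM matrices form an orthogonal basis of the traceless Hermitian $d\times d$ matrices. Of these, $d-1$ are diagonal. The other $d(d-1)$, which we call \emph{off-diagonal}, are
\begin{equation}
\Lambda_s^{bc}=|b\rangle\langle c|+|c\rangle\langle b|,\quad
\Lambda_a^{bc}=-\mathrm i|b\rangle\langle c|+\mathrm i|c\rangle\langle b|
\end{equation}
with $0\le b<c<d$. A \emph{GGM setting} measures one GGM matrix on each qudit and records the eigenvalue found on each.

\begin{definition}
A list of settings is \emph{$k$-complete} if any two $n$-qudit states with the same outcome distribution in every setting have the same $k$-body marginals. The least size of a $k$-complete list of GGM settings is $\psi_k(n,d)$.
\end{definition}

\begin{definition}
A \emph{covering array} $\CA(N;k,n,v)$ has $N$ rows and $n$ columns over $v$ symbols, and any $k$ of its columns show all $v^k$ tuples. The number $k$ is its \emph{strength}, and $\CAN(k,n,v)$ is the least possible $N$.
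\end{definition}

Ma \emph{et al.} ask that every product of $k$ GGM matrices occur in some setting. This takes $\phi_k(n,d)=\CAN(k,n,d^2-1)$ settings. Their Observation~1 identifies $\phi_k$ with the number needed for reconstruction. For $d\ge3$, however, a GGM matrix can have three eigenvalues, and the squares of the recorded outcomes carry further information.

\begin{theorem}\label{thm:ggm}
Let $d\ge3$ and $1\le k\le n$. A list of GGM settings is $k$-complete if and only if every $k$-tuple of off-diagonal GGM matrices occurs on every set of $k$ qudits. Hence
\begin{equation}
\psi_k(n,d)=\CAN\bigl(k,n,d(d-1)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that all such tuples occur. A setting that measures $\lambda_1,\dots,\lambda_k$ on $k$ given qudits determines the expectation of $\lambda_1^{e_1}\otimes\dots\otimes\lambda_k^{e_k}$ for all $e_i\in\{1,2\}$. Write $P_b=|b\rangle\langle b|$. Then $(\Lambda_s^{bc})^2=P_b+P_c$, and for three distinct levels $b,c,c'$,
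\[
2P_b=(P_b+P_c)+(P_b+P_{c'})-(P_c+P_{c'}).
\]
So the off-diagonal GGM matrices and their squares span all Hermitian matrices. Their tensor products therefore determine the marginal.

Conversely, suppose that an off-diagonal tuple $(\lambda_1,\dots,\lambda_k)$ never occurs on, say, the first $k$ qudits. Put $O=\lambda_1\otimes\dots\otimes\lambda_k\otimes I$. This operator is traceless and has norm one, so $(I\pm O)/d^n$ are states. Their marginals on these qudits differ. In each setting, some qudit $i\le k$ measures a GGM matrix $\lambda\ne\lambda_i$. Every spectral projector of $\lambda$ is a linear combination of $\lambda$ and diagonal matrices, and so is orthogonal to $\lambda_i$. The two states thus have the same outcome distributions.

Finally, replacing every diagonal matrix in a $k$-complete list by one fixed off-diagonal matrix gives a covering array on $d(d-1)$ symbols.
\end{proof}

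The proof is unchanged if the apparatus also resolves degenerate eigenspaces in the computational basis. As an example, the zero-sum array \cite{Col}, whose rows are the $(k+1)$-tuples over $\Z_{d(d-1)}$ with sum zero, gives $\psi_k(k+1,d)=(d^2-d)^k$. Pairwise tomography of three qutrits thus needs $36$ GGM settings, where Ref.~\cite{Ma} uses $64$.

\section{Constructions for every system size}\label{sec:con}

The first construction combines Theorem~\ref{thm:ggm} with the standard digit-by-digit product of covering arrays \cite{Col,GP,Ma}. It uses fewer than $8+56\lceil\log_8n\rceil$ settings for every $n\ge2$.

\begin{proposition}\label{prop:small}
For $n\ge2$,
\[
\psi_2(n,3)\le\min\bigl\{48\lceil\log_8n\rceil,\ 6+42\lceil\log_7n\rceil\bigr\}.
\]
\end{proposition}

\begin{proof}
Label the six off-diagonal matrices by the nonzero elements of $\mathbb F_7$. An entry $0$ may be replaced by any of them. Number the qutrits $0,\dots,n-1$.

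For the first bound, write these numbers in base $8$, and take eight pairwise independent linear forms $f_0,\dots,f_7$ on $\mathbb F_7^2$. For each digit position and each nonzero $y\in\mathbb F_7^2$, form the row in which a qutrit with digit $\delta$ has entry $f_\delta(y)$. Two qutrits differ in some digit, and the $48$ rows of that position show all pairs other than $(0,0)$.

For the second bound, use base $7$ and the entries $\alpha\delta+\gamma$, where $\alpha,\gamma\in\mathbb F_7$ and $\alpha\ne0$. These $42$ rows per position show all pairs of unequal symbols. Add six constant rows.
\end{proof}

The second construction allows each qudit to be measured in any orthonormal basis. It adapts the genericity argument of Hansenne \emph{et al.} \cite{Han} so that all $d$ outcomes are used. The result improves on their $(d^2-1)^k$ for $d\ge3$, and removes the dependence on $n$ from the bound $\CAN(k,n,d+1)$ of Ref.~\cite{Wang}.

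\begin{theorem}\label{thm:free}
Let $d\ge2$ and $1\le k\le n$. With arbitrary local orthonormal bases, the least size of a $k$-complete list is $(d+1)^k$. Independent Haar-random bases attain it with probability one.
\end{theorem}

\begin{proof}
Let $T$ be the space of traceless Hermitian matrices. The traceless parts of the projectors of one basis span $d-1$ dimensions. So the outcome projectors of one setting, projected onto $T^{\otimes k}\otimes I$, span at most $(d-1)^k$ of its $(d^2-1)^k$ dimensions. With fewer than $(d+1)^k$ settings, some nonzero $O\in T^{\otimes k}\otimes I$ is orthogonal to all outcome projectors. For small $\epsilon>0$, the states $(I\pm\epsilon O)/d^n$ show that the list is not $k$-complete.

It is known that $d+1$ bases suffice for one qudit (see Ref.~\cite{Wang} and the work cited there). Here is a short verification. Let $X$ be the cyclic shift and $U=\sum_be^{\mathrm ib^2}P_b$. Take the computational basis, and the images of the Fourier basis under $U^c$ for $0\le c<d$. The complex span of their projectors contains the diagonal matrices and
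\[
U^cX^\delta U^{-c}=\sum_b e^{\mathrm ic[(b\oplus\delta)^2-b^2]}\,|b\oplus\delta\rangle\langle b|,
\]
where $\oplus$ is addition modulo $d$. Fix $0<\delta<d$. The integers $(b\oplus\delta)^2-b^2$ are positive and increasing for $b<d-\delta$, and negative and decreasing for $b\ge d-\delta$. They are therefore distinct, and the coefficients form an invertible Vandermonde matrix. So every matrix unit is in the span.

Now take $N=(d+1)^k$ settings, parametrized by the connected real-analytic manifold $\mathrm U(d)^{nN}$. For a fixed set of $k$ qudits, consider the matrix whose columns are the $Nd^k$ product projectors on these qudits. It has rank $d^{2k}$ when these qudits run through all combinations of the bases above. Some minor of that order is thus a nonzero analytic function, and vanishes only on a null set. There are finitely many sets of $k$ qudits, so almost every choice works for all of them.
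\end{proof}

\section{A sharp upper bound on pairwise overlapping tomography}\label{sec:up}

We return to a fixed set of local measurements. In this section and the appendices, implied constants depend only on $v$.

\begin{theorem}\label{thm:main}
For every fixed $v\ge3$,
\begin{equation}\label{eq:main}
\CAN(2,n,v)=\frac v2\log n+O\bigl(\sqrt{\log n}\,\log\log n\bigr).
\end{equation}
An array of this size can be constructed in expected time $n^{1+o(1)}$, or deterministically in time polynomial in $n$.
\end{theorem}

The lower bound is due to Poljak and Tuza \cite{PT}, and we recall an argument for it. Consider an array with $N$ rows. Let $A_i$ and $B_i$ be the sets of rows holding the two rarest symbols of column $i$, so that $|A_i|+|B_i|\le M=\lfloor2N/v\rfloor$. Order the rows at random. The events ``all of $A_i$ precedes all of $B_i$'' are disjoint, since $A_i\cap B_{i'}$ and $B_i\cap A_{i'}$ are nonempty for $i\ne i'$. Each has probability at least $1/\binom M{\lfloor M/2\rfloor}\ge\sqrt M\,2^{-M}$. Hence
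\begin{equation}\label{eq:lower}
N\ge\frac v2\log n+\frac v4\log\log n .
\end{equation}

The upper bound starts from an idea of GKV \cite{GKV1,GKV2}. In a suitably constrained sequence, the first difference between two words meets one covering requirement and the last difference meets another. They treat further requirements by iteration. We instead place the rows on a planar grid and give each pair of symbols its own direction, so that the first difference in that direction covers that pair. One checksum, shaped like a convex polygon, serves all directions at once. Rules of this shape are familiar in symbolic dynamics \cite{FK}. The only loss will come from the boundary of the grid.

We use the alphabet $\Z_v$, and list its $r=\binom v2$ unordered pairs as $\{a_j,b_j\}$, $1\le j\le r$. Take integers $m\ge2$ and
\begin{equation}\label{eq:ell}
\ell\ge2v(1+\ln m)\ln(12rm^2),
\end{equation}
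and put $L=v\ell$ and $\mu=2\ell$. The points of $G=\{1,\dots,m\}^2$ are called \emph{cells}, and are partially ordered coordinatewise. Each cell contains $L$ \emph{positions}, which will be rows of the array.

A \emph{word} $x$ assigns a vector $x(p)\in\Z_v^L$ to each cell $p$. Words are the candidate columns. A \emph{$j$-slot} of $x$ is a position holding $a_j$ or $b_j$. In a uniformly random word, a cell has $\mu$ such slots on average.

A \emph{message} $u$ consists of $K=\mu(m-1)^2$ bits. Their \emph{addresses} are the pairs $(s,i)$ with $1\le s\le m-1$ and $1\le i\le\mu(m-1)$. The \emph{home} of the address $(s,i)$ is the cell $(s,\lceil i/\mu\rceil)$. The construction has three steps.

\medskip
\emph{Step 1: Assign each address to a nearby slot.}
The number of slots varies from cell to cell, so some addresses must leave their homes.

\begin{lemma}\label{lem:assign}
There is a set $\cB$ containing at least half of all words with the following property. For each $x\in\cB$ and each $j$ there is an injection, the \emph{$j$-assignment}, from the addresses to the $j$-slots of $x$, such that:
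\begin{itemize}
\item[(a)] Each address goes to a cell that differs from its home by at most $1$ in each coordinate.
\item[(b)] If $x,x'\in\cB$ have the same $j$-slots in all cells $q\le p+(1,0)$, then each $j$-slot in $p$ receives the same address under both words, or none under both.
\end{itemize}
Membership in $\cB$, and the addresses in (b), can be computed from the stated data in time polynomial in $Lm$.
\end{lemma}

The proof is in Appendix~\ref{app:assign}. Short matchings between random planar points and a grid are classical \cite{LS}. What we need in addition is the one-sided dependence in (b).

\medskip
\emph{Step 2: Give each pair $(x,u)$ a label.}
Let $x\in\cB$ and let $u$ be a message. Form the word $z_j$ from $x$ by exchanging $a_j$ and $b_j$ in every $j$-slot that is assigned the address of a $1$ in $u$. Set $z_j(p)=0$ for $p\in\Z^2\setminus G$. Define
\begin{gather*}
g=2r+1,\qquad \Delta=3g+1,\\
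w_j=\Delta\,(j,-j^2),\qquad h_j(s,t)=2js+t .
\end{gather*}
We call $h_j(p)$ the \emph{$j$-height} of $p$. It increases in both coordinates, and a move of at most $1$ in each coordinate changes it by at most $g$. Moreover,
\begin{equation}\label{eq:convex}
h_j(w_i-w_j)=-\Delta(i-j)^2\le-\Delta\qquad(i\ne j).
\end{equation}
The \emph{label} of $(x,u)$ has two parts. The first is the checksum
\begin{equation}
S(q)=\sum_{i=1}^r z_i(q+w_i)\in\Z_v^L,\qquad q\in\Z^2 .
\end{equation}
The second lists, for each $j$ and each integer $\theta$, the number of symbols $a_j$ that $x$ has in the cells of $j$-height $\theta$.

\begin{lemma}\label{lem:label}
Let $(x,u)\ne(x',u')$ have the same label, with $x,x'\in\cB$. Then for every $j$ there is a position where $(x,x')$ shows $(a_j,b_j)$, and a position where it shows $(b_j,a_j)$.
\end{lemma}

\begin{proof}
Fix $j$, and let height mean $j$-height. Let $\eta$ be the least height of a cell in which $x$ and $x'$ differ, or which is the home of an address at which $u$ and $u'$ differ.

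Let $p$ be a cell of height less than $\eta-g$. The two words agree in all cells $q\le p+(1,0)$. By (b), their $i$-assignments agree in $p$ for every $i$. By (a), the addresses assigned there have homes of height less than $\eta$, so $u$ and $u'$ agree at them. Thus, for all $i$,
\begin{equation}\label{eq:past}
z_i(p)=z_i'(p)\quad\text{if }h_j(p)<\eta-g .
\end{equation}
This also holds for $p\notin G$, where both sides vanish.

Next, solve the checksum for its $j$th term:
\begin{equation}\label{eq:solve}
z_j(p)=S(p-w_j)-\sum_{i\ne j}z_i(p+w_i-w_j).
\end{equation}
If $h_j(p)\le\eta+2g$, then by Eq.~\eqref{eq:convex} each point $p+w_i-w_j$ with $i\neq j$ has height at most $\eta-g-1$. Since $S=S'$, Eq.~\eqref{eq:past} gives
\begin{equation}\label{eq:ahead}
z_j(p)=z_j'(p)\quad\text{if }h_j(p)\le\eta+2g .
\end{equation}
The word $z_j$ has the same $j$-slots as $x$, and equals $x$ outside them. So up to height $\eta+2g$, the words $x$ and $x'$ have the same $j$-slots and can differ only in these. By (b), their $j$-assignments agree up to height $\eta+g$.

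We claim that $x$ and $x'$ differ in some cell of height at most $\eta+g$. If they do not differ at height $\eta$, then $u$ and $u'$ differ at an address whose home has height $\eta$. By (a), the $j$-assignment of $x$ sends this address to a slot of height at most $\eta+g$. The $j$-assignment of $x'$ sends it to the same slot. There $z_j=z_j'$, while exactly one of the two symbols has been exchanged. So $x$ and $x'$ differ in that slot, which proves the claim.

Choose a height $\theta\le\eta+g$ at which $x$ and $x'$ differ. Every difference at this height is $(a_j,b_j)$ or $(b_j,a_j)$. By the second part of the label, the two words have equally many symbols $a_j$ at this height. Hence both kinds of difference occur.
\end{proof}

\medskip
\emph{Step 3: Keep a most frequent label.}
Take as columns the words $x$ of all pairs with one label, and add the $v$ constant rows. By Lemma~\ref{lem:label}, distinct pairs give distinct columns, and the result is a strength-two covering array with $v+v\ell m^2$ rows.

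It remains to count labels. The checksum vanishes outside a fixed rectangle that contains all the sets $G-w_i$ and has at most $(m+\Delta r)(m+\Delta r^2)=m^2+O(m)$ points. Call the restriction of $S$ to $G-w_1$ the \emph{core} of the label. It has $v^{Lm^2}$ possible values.

The rest of the label consists of $O(m)$ vectors in $\Z_v^L$ and at most $rgm$ integers in $[0,Lm^2]$. Equation~\eqref{eq:ell} gives $\log(Lm^2+1)=O(\ell)$. So the rest takes at most $2^{A\ell m-2}$ values, for a constant $A$ depending only on $v$. There are at least $\frac12v^{Lm^2}2^K$ pairs $(x,u)$ with $x\in\cB$. Some label is therefore shared by at least $2^{K-A\ell m}$ of them.

Given $n$, put $\beta=\log n$ and $m_0=\lceil2+A/2\rceil$, and choose
\begin{align*}
\ell&=\bigl\lceil2v(1+\ln\beta)\ln(12r\beta^2)\bigr\rceil,\\
m&=\bigl\lceil\sqrt{\beta/(2\ell)}\,\bigr\rceil+m_0 .
\end{align*}
For large $n$ we have $m\le\beta$, so Eq.~\eqref{eq:ell} holds. Also,
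\[
K-A\ell m\ge2\ell m(m-m_0)\ge2\ell(m-m_0)^2\ge\beta ,
\]
so the array has at least $n$ columns. Its number of rows is at most
\[
v+v\ell\Bigl(\sqrt{\beta/(2\ell)}+m_0+1\Bigr)^2
=\frac v2\beta+O\bigl(\sqrt{\beta\ell}+\ell\bigr).
\]
Since $\ell=O(\log^2\beta)$, this proves Eq.~\eqref{eq:main}. The running times are established in Appendix~\ref{app:alg}.

Theorems~\ref{thm:ggm} and \ref{thm:main} together give our main conclusion.

\begin{corollary}
For fixed $d\ge3$,
\[
\psi_2(n,d)=\binom d2\log n+O(E_n).
\]
In particular, $\psi_2(n,3)=3\log n+O(E_n)$.
\end{corollary}

Theorem~\ref{thm:main} also gives $\phi_2(n,d)=\frac{d^2-1}2\log n+O(E_n)$ for all $d\ge2$, which includes Pauli tomography of qubits. For prime powers $d$, the optimal MUB scheme of Ref.~\cite{Wang} has $\frac{d+1}2\log n+O(E_n)$ settings.

\section{Optimal measurement order}\label{sec:ord}

We use the cost function of Ref.~\cite{Ma}, but minimize it over the choice of settings as well as their order.

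\begin{definition}
The \emph{switching cost} of a sequence of settings is the sum of the Hamming distances between consecutive settings. Equivalently, it is $\sum_ic_i$, where $c_i$ counts the changes of measurement on qudit $i$.
\end{definition}

\begin{theorem}\label{thm:order}
Let $v$ be even and $n\ge2$. The least switching cost of an ordered strength-two covering array with $n$ columns on $v$ symbols is $nv^2/2-1$. For $d\ge3$, the least switching cost of a $2$-complete sequence of GGM settings is therefore
\begin{equation}
\tfrac12\,n\,d^2(d-1)^2-1 .
\end{equation}
\end{theorem}

\begin{proof}
Any two columns pass through $v^2$ different pairs, so $c_i+c_{i'}\ge v^2-1$. If all $c_i\ge v^2/2$, the lower bound is clear. Otherwise some column has $c_i<v^2/2$, and then all others have at least $v^2/2$ changes. This column and one other contribute at least $v^2-1$. The total is at least $v^2-1+(n-2)v^2/2=nv^2/2-1$.

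For the construction, work in $\Z_v$ and perform rounds $t=0,\dots,v-1$. Round $t$ starts from the constant row $t$. The columns $1,\dots,n$ move one after another, each through the values
\[
t+\tfrac v2,\quad t+\tfrac v2-1,\quad\dots,\quad t+1 .
\]
Each single change produces a new row, and the round ends at the constant row $t+1$.

Let $i<i'$. While column $i$ moves, the two columns show $(t+\delta,t)$ for $1\le\delta\le v/2$. While column $i'$ moves, they show $(t+1,t+\delta)$ for the same $\delta$. The differences $\delta$ and $1-\delta$ exhaust $\Z_v$, so all pairs appear as $t$ varies. This closed tour makes $nv^2/2$ changes. Its last row repeats the first and can be deleted.

The second statement follows from Theorem~\ref{thm:ggm}. Indeed, $d(d-1)$ is even, and replacing all diagonal matrices by one off-diagonal matrix cannot increase the cost.
\end{proof}

For three qutrits we have $v=6$, and the first round is
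\[
000,\ 300,\ 200,\ 100,\ 130,\ 120,\ 110,\ 113,\ 112,\ 111 .
\]
The other five rounds are its translates, and the total cost is $53$. For $n$ qutrits the minimum is $18n-1$. It is $32n-1$ if all GGM products must occur, as in Ref.~\cite{Ma}, and $8n-1$ for the MUB arrays of Ref.~\cite{Wang}.

These schedules use a number of settings linear in $n$. The next result gives the trade-off between the two resources up to a constant factor.

\begin{proposition}
Fix an even $v$. Let $2\le q\le n$ be an integer and $J=\lceil\log_qn\rceil$. Among ordered strength-two covering arrays with at most $qJv^2/2$ rows, the least switching cost is $\Theta(n\log_qn)$ as $n\to\infty$, uniformly in $q$.
\end{proposition}

\begin{proof}
Write the column numbers in base $q$. For each digit position, run the closed tour on $q$ columns, and let each of the $n$ columns copy the one indexed by its digit. Concatenate the $J$ tours and delete the last row. This gives a covering array with $qJv^2/2$ rows and cost at most $nJv^2/2$.

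Conversely, take any such array with $N$ rows. Its columns are distinct, so $n\le v^N$ and $y=\ln n/(2vN)<1$. Comparing with the sum over all possible columns gives
\[
\sum_iy^{c_i}\le v\bigl(1+(v-1)y\bigr)^{N-1}\le v\sqrt n .
\]
By convexity, the left side is at least $ny^{\bar c}$, where $\bar c$ is the mean of the $c_i$. Hence
\begin{equation}\label{eq:trade}
\sum_ic_i\ge n\,\frac{\frac12\ln n-\ln v}{\ln(2vN/\ln n)} .
\end{equation}
For $N\le qJv^2/2$, the denominator is $O(\ln q)$.
\end{proof}

By Eq.~\eqref{eq:trade}, every pairwise GGM scheme with $O(\log n)$ settings costs $\Omega(n\log n)$ in every order. No reordering of the scheme of Ref.~\cite{Ma}, or of our scheme in Sec.~\ref{sec:up}, can reach the linear cost of Theorem~\ref{thm:order}.

\section{Conclusions}\label{sec:end}

For $d\ge3$, GGM overlapping tomography is exactly a covering problem on the $d(d-1)$ off-diagonal matrices. Together with a new construction of covering arrays, this shows that pairwise tomography of $n$ qutrits takes $3\log n+O(\sqrt{\log n}\,\log\log n)$ GGM settings. With arbitrary local bases it takes $16$ settings, and the least GGM switching cost is $18n-1$.

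The constant in the error term of Theorem~\ref{thm:main} is large, so that construction is of asymptotic interest. At laboratory sizes one should use Proposition~\ref{prop:small}, or apply Theorem~\ref{thm:ggm} to tabulated arrays. We have counted settings and switches, and have not analyzed the number of samples needed for a given accuracy. In particular, Theorem~\ref{thm:free} gives no bound on the conditioning of the reconstruction.

The order of $\CAN(2,n,v)-\frac v2\log n$ remains open. By Eqs.~\eqref{eq:main} and \eqref{eq:lower}, it lies between $\log\log n$ and $\sqrt{\log n}\,\log\log n$. We also leave open the exact switching cost for odd $v$ and for $k\ge3$.

\appendix
\onecolumngrid

\section{Proof of Lemma~\ref{lem:assign}}\label{app:assign}

Call the cells with second coordinate $t$ \emph{layer} $t$. The idea is that, $\tau$ layers after a cell, its surplus or deficit of slots has been shared equally among $\tau+1$ neighboring values of $s$.

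\emph{The set $\cB$.} Fix $j$. Let $c(s,t)$ be the number of $j$-slots in the cell $(s,t)$. Put $e=c-\mu$ on $G$ and $e=0$ outside $G$. Define
\begin{equation}
F(s,t)=\sum_{\tau\ge0}\sum_{\sigma=0}^{\tau}\frac{\tau-\sigma}{\tau+1}\,e(s-\sigma,t-\tau).
\end{equation}
This depends only on the cells $q\le(s,t)$, and $F(0,t)=F(s,0)=0$. Comparing coefficients gives
\begin{align}
f(s,t)&:=F(s,t)-F(s,t-1)
=\sum_{\tau\ge1}\sum_{\sigma=0}^{\tau-1}\frac{\sigma+1}{\tau(\tau+1)}\,e(s-\sigma,t-\tau),\\
B(s,t)&:=\sum_{t'\le t}e(s,t')-F(s,t)+F(s-1,t)
=\sum_{\tau\ge0}\sum_{\sigma=0}^{\tau}\frac1{\tau+1}\,e(s-\sigma,t-\tau).
\end{align}
Let $\cB$ consist of the words for which $|e|$, $|f|$ and $|B|$ are at most $\ell/2$ in every cell and for every $j$.

Each of $e(s,t)$, $f(s,t)$ and $B(s,t)$ is a linear form in the values of $e$ on $G$. For each $\tau<m$ it has at most $\tau+1$ nonzero coefficients, each at most $1/(\tau+1)$. The squares of its coefficients thus sum to at most $\sum_{\tau<m}1/(\tau+1)\le1+\ln m$.

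For a uniformly random word, each $e(p)$ is a sum of $L$ centered indicators, and all $Lm^2$ indicators are independent. Hoeffding's inequality \cite{Hoe} states that a sum of independent centered variables, with ranges of lengths $\gamma_i$, exceeds $y$ in absolute value with probability at most $2\exp(-2y^2/\sum_i\gamma_i^2)$. Here $y=\ell/2$ and $\sum_i\gamma_i^2\le v\ell(1+\ln m)$. A union bound and Eq.~\eqref{eq:ell} give
\[
\Pr(x\notin\cB)\le3rm^2\cdot2\exp\Bigl(-\frac{\ell}{2v(1+\ln m)}\Bigr)\le\frac12 .
\]

\emph{The assignment.} Let $x\in\cB$. Number the $j$-slots of layer $t$ as $1,2,\dots$, in order of $s$ and then of position within the cell. Put $C(s,t)=\sum_{s'=1}^{s}c(s',t)$, so that the cell $(s,t)$ holds the numbers in $(C(s-1,t),C(s,t)]$. For $0\le s\le m-1$, define the shifted cut points
\begin{equation}
D(s,t)=C(s,t)-\lfloor F(s,t)\rfloor+\lfloor F(s,t-1)\rfloor .
\end{equation}
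Then $D(0,t)=0$ and $|D(s,t)-C(s,t)|<\ell/2+1$. Every cell has at least $3\ell/2$ slots, and $\ell>4$ by Eq.~\eqref{eq:ell}. So $D(s,t)$ is strictly increasing in $s$, and
\begin{equation}\label{eq:cuts}
C(s-1,t)\le D(s,t)\le C(s+1,t)\qquad(1\le s\le m-1).
\end{equation}

We build one list of slots for each $s=1,\dots,m-1$. For $t=1,\dots,m$ in turn, append to list $s$ the slots of layer $t$ with numbers in $(D(s-1,t),D(s,t)]$, in increasing order. These lists are disjoint. After layer $t$, list $s$ has length
\[
R(s,t)=\sum_{t'=1}^{t}c(s,t')-\lfloor F(s,t)\rfloor+\lfloor F(s-1,t)\rfloor .
\]
This differs from $\mu t+B(s,t)$ by less than $1$. Hence
\begin{equation}\label{eq:length}
|R(s,t)-\mu t|<\ell/2+1<\mu\qquad(0\le t\le m).
\end{equation}
In particular, $R(s,m)\ge\mu(m-1)$. We can therefore send each address $(s,i)$ to the $i$th slot of list $s$, and this map is injective.

\emph{Property (a).} By Eq.~\eqref{eq:cuts}, list $s$ contains only slots from cells with first coordinate $s-1$, $s$ or $s+1$. If its $i$th slot is in layer $t$, then $R(s,t-1)<i\le R(s,t)$. Equation~\eqref{eq:length} gives $\mu(t-2)<i<\mu(t+1)$, so $\lceil i/\mu\rceil\in\{t-1,t,t+1\}$.

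\emph{Property (b).} Take a slot in the cell $p=(s,t)$. Its number $y$ within its layer is determined by the slots in the cells $q\le p$. It can belong only to a list $s'\le s+1$. It does so exactly when $D(s'-1,t)<y\le D(s',t)$, and its rank in that list is then $R(s',t-1)+y-D(s'-1,t)$. All these quantities are determined by the $j$-slots in the cells $q\le p+(1,0)$.

All the formulas involve polynomially many operations on rationals whose denominators divide $m!$. This gives the stated running time. \qed

\section{Algorithm for constructing the array}\label{app:alg}

Use the parameters of Step 3. We first show that a message $u$ and a core determine at most one word $x\in\cB$, and that this word can be computed in time polynomial in $Lm$.

Suppose that such an $x$ exists. We recover it in order of increasing $1$-height. Assume that $x$ is known at all heights below $\theta$.
\begin{enumerate}
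\item By Lemma~\ref{lem:assign}(b), and since $u$ is known, we can compute $z_i(p)$ for all $i$ and all $p$ with $h_1(p)<\theta-g$.
\item Equation~\eqref{eq:solve} with $j=1$ then gives $z_1(p)$ for all cells with $h_1(p)\le\theta+2g$. It uses $S$ only on $G-w_1$, which is the core.
\item These values show the $1$-slots of $x$ up to height $\theta+2g$, and so determine the $1$-assignment at height $\theta$. Undoing the exchanges prescribed by $u$ gives $x$ at height $\theta$.
\end{enumerate}
On an arbitrary message and core, we run this procedure and reject if a step is undefined. At the end we check that the word is in $\cB$ and gives the required core. Call the message \emph{successful} if it passes.

For fixed $u$, the map from $\cB$ to cores is thus injective. There are as many cores as words, and $\cB$ contains at least half of the words. So $u$ is successful for at least half of all cores.

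Choose a core uniformly at random. The expected fraction of successful messages is at least $1/2$. As this fraction never exceeds $1$, it is at least $1/4$ with probability at least $1/3$. Run the procedure on all $2^K$ messages, and repeat with a new core until at least $2^{K-2}$ succeed. Then sort the resulting pairs $(x,u)$ by the rest of their labels. The rest takes at most $2^{A\ell m-2}$ values, so some class has at least $2^{K-A\ell m}\ge n$ members. Output $n$ of its words as columns, together with the $v$ constant rows. By Lemma~\ref{lem:label}, the output is always a covering array.

The expected number of cores tried is at most three. Since $K\le2\ell m^2=(1+o(1))\log n$ and $Lm=O(\log n)$, the expected running time is $n^{1+o(1)}$. Trying all $v^{Lm^2}=n^{O(1)}$ cores instead gives a deterministic polynomial-time algorithm. This completes the proof of Theorem~\ref{thm:main}. \qed

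\end{document}
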